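\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Finitely generated integral skein modules]{Heegaard splittings and Dehn fillings with finitely generated integral skein modules}
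\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Detcherry proved that almost all Dehn fillings of certain knots have finite dimensional Kauffman bracket skein modules over $\Q(A)$. We prove stability theorems of this kind over $\Z[A^{\pm1}]$. For manifolds bounded by tori, finite generation over the skein algebra of the boundary survives Dehn filling along every slope that bounds no essential surface. After inverting finitely many primes, the same holds for $2$-handles attached to a boundary of any genus. We also show that every Heegaard splitting of genus $g\geq2$, once twisted by generic powers of $g(g+1)/2$ fixed Dehn twists, gives a manifold whose skein module is finitely generated over $\Z[A^{\pm1}]$. This yields hyperbolic examples of every Heegaard genus $g\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\Z[A^{\pm1}]$ and let $\cR$ be a commutative $R$-algebra. For a compact connected oriented $3$-manifold $M$, the skein module $K(M,\cR)$ of Przytycki and Turaev is spanned over $\cR$ by the framed links in $M$, subject to isotopy and the Kauffman relations
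$$L_\times=AL_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(A^2+A^{-2})L.$$
We write $K(M)=K(M,R)$. Call $M$ \emph{skein-finite over $\cR$} if $K(M,\cR)$ is finitely generated over the skein algebra $K(\partial M,\cR)$. For closed $M$ this means finitely generated over $\cR$.

Over $\Q(A)$ finiteness is now known in general. G\'enerically filled two-bridge knots gave the first closed hyperbolic examples, through a theorem of Detcherry \cite[Theorem 1.3]{De}: if the skein module of a knot exterior is finitely generated over $\Q(A)[m]$, where $m$ is the meridian, then all but finitely many Dehn fillings are skein-finite over $\Q(A)$. Gunningham, Jordan and Safronov \cite{GJS} then treated all closed manifolds, and Jordan and Romaidis \cite{JR} those with boundary; see also \cite{BD,Be}. Over $R$ finiteness can fail, and Detcherry, Kalfagianni and Sikora expect it to have a topological meaning. One implication of \cite[Conjecture 1.1]{DKS2} reads as follows.

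\begin{conjecture}\label{conj}
If $M$ is closed, irreducible and non-Haken, then $K(M)$ is finitely generated over $\Z[A^{\pm1}]$.
\end{conjecture}

The conjecture is known for Seifert manifolds \cite{DKS2} and for the fillings of the figure-eight knot \cite{DKS1}, and its analogue for the $h$-adically completed skein module is in \cite{BFK}. Detcherry's theorem works over $R$ under the extra hypothesis that certain annihilating polynomials have monomials as vertex coefficients \cite[Section 5]{De}, \cite{DKS1}. Without this hypothesis, Kitaeff \cite{Ki} obtains finite generation after inverting a polynomial in $A$.

Our first result gives examples of every genus. Let $D$ be a disk with $g\geq2$ holes in a row, and let $H=D\times[0,1]$. For $1\leq i\leq j\leq g$ let $\beta_{ij}\subset D\times\{1\}$ be the round curve enclosing the holes $i,\dots,j$. List these $k=g(g+1)/2$ curves by increasing $j$, and let $\tau_1,\dots,\tau_k$ be the corresponding Dehn twists of $\partial H$. For a multicurve $\sigma\subset\partial M$, let $M[\sigma]$ be the result of attaching $2$-handles along $\sigma$ and capping off spheres. Every closed manifold of Heegaard genus at most $g$ is $H[P]$ for some pants decomposition $P$ of $\partial H$.

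\begin{theorem}\label{thm:generic}
For every pants decomposition $P$ of $\partial H$ there is a nonzero polynomial $\delta$ in $k$ variables such that the skein module of
$$H[\tau_1^{n_1}\cdots\tau_k^{n_k}P]$$
is finitely generated over $\Z[A^{\pm1}]$ whenever $\delta(n_1,\dots,n_k)\neq0$. In particular, for each $g\geq3$, infinitely many closed hyperbolic manifolds of Heegaard genus $g$ have finitely generated skein modules over $\Z[A^{\pm1}]$.
\end{theorem}

Our main results are two stability theorems. Call a multicurve $\sigma\subset\partial M$ \emph{bounding} if $M$ contains a connected two-sided incompressible surface, not boundary parallel, whose boundary is nonempty and consists of curves parallel to components of $\sigma$. In a knot exterior the bounding slopes are the boundary slopes.

\begin{theorem}\label{thm:filling}
Let $\partial M$ be a union of tori, and consider slopes $r$ on one of them.
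\begin{enumerate}
\item There is a finite set of slopes, depending only on $M$, such that for every other $r$ and every $\cR$, if $M$ is skein-finite over $\cR$ then so is $M[r]$.
\item If $\cR$ is a finitely generated ring, for instance $\Z[A^{\pm1}]$, then the same holds for every slope $r$ that is not bounding.
\end{enumerate}
\end{theorem}

Part (1) with $\cR=\Q(A)$ contains Detcherry's theorem. Theorem \ref{thm:filling} removes the hypothesis on vertex coefficients, allows links as well as knots, and gives the exceptional slopes a topological meaning.

\begin{theorem}\label{thm:handles}
Let $\partial M$ be arbitrary, and let $\sigma\subset\partial M$ be a multicurve that is not bounding.
\begin{enumerate}
\item If $M$ is skein-finite over $R[1/d]$ for an integer $d\geq1$, then $M[\sigma]$ is skein-finite over $R[1/d']$ for some integer $d'\geq1$, and hence over $\Q[A^{\pm1}]$.
\item If $M$ is a handlebody of genus $g\geq2$ and $\sigma$ is a pants decomposition, then $K(M)$ is finitely generated over the polynomial ring $R[\sigma]$ on the components of $\sigma$. Hence $M[\sigma']$ is skein-finite over $R$ for every $\sigma'\subset\sigma$.
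\end{enumerate}
\end{theorem}

Together these results answer questions raised in comments 3), 4) and 7) of \cite[Section 5]{De}. We do not prove Conjecture \ref{conj} in general.

The proofs start at roots of unity, where Culler--Shalen theory gives finite generation. This alone says little about $K(M)$: the module $R[1/(A^n-1),\,n\geq1]$ vanishes at all roots of unity. We therefore work before attaching the handles, while the module is still finitely generated over the boundary algebra. For tori we also prove that every skein has an annihilating polynomial with ones in the corners (Theorem \ref{thm:corners}).

Section \ref{sec:prelim} collects facts on skein algebras, and Section \ref{sec:roots} treats roots of unity. Annihilating polynomials are constructed in Section \ref{sec:ann}. We prove Theorem \ref{thm:filling} in Section \ref{sec:filling}, and Theorems \ref{thm:handles} and \ref{thm:generic} in Section \ref{sec:handles}. Section \ref{sec:comments} contains consequences and open points.

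\section{Preliminaries on skein modules}\label{sec:prelim}

We have $K(M,\cR)=\cR\otimes_RK(M)$. The skein algebra of a surface is free over $R$ on the multicurves, so skein modules of handlebodies are free.

Let $F$ be a compact oriented surface, cut into hexagons by finitely many disjoint proper arcs. For a diagram $D$ on $F$, let $n(D)$ be the vector of its numbers of intersections with the arcs. Vectors are compared coordinatewise. A crossingless diagram is \emph{normal} if each of its pieces in a hexagon joins two different sides. Normal multicurves are classified by their vectors. These form the finitely generated monoid $\cM$ defined by the parity conditions and triangle inequalities, and we write $\gamma_n$ for the multicurve with vector $n$.

We also need tangles. In that case one piece is a bigon, cut off by an arc $\alpha_0$, and the endpoints are fixed on its side in $\partial F$. For normality we also require that every piece in the bigon contain an endpoint. A normal tangle is then determined by its vector and by one of finitely many pictures in the bigon. The following lemma is standard; compare \cite{AF}.

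\begin{lemma}\label{lem:lead}
\begin{enumerate}
\item Every diagram $D$ is an $R$-linear combination of normal diagrams with vectors at most $n(D)$.
\item Let $\gamma$ be a normal multicurve and $g$ a normal diagram. Modulo diagrams with smaller vectors, $\gamma\cdot g$ is a unit times the normal diagram with vector $n(\gamma)+n(g)$ and with the same picture as $g$ in the bigon.
\item Let $\deg$ be the sum of some of the coordinates, including that of $\alpha_0$ for tangles. For each $l$ there is a finite set $G$ such that every normal diagram $D$ of degree at most $l$ is a combination of products $\gamma\cdot g$, where $g\in G$, $\gamma$ is a multicurve of degree $0$, and $n(\gamma)+n(g)\leq n(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), resolve the crossings and pull the diagram tight. For (2), arrange that $\gamma$ and $g$ are disjoint in each hexagon, so that all crossings lie in thin bands around the arcs and form braids there. One smoothing of such a crossing keeps the strands parallel, and the other lowers the vector. For (3), an element of degree at most $l$ of a finitely generated monoid involves at most $l$ generators of positive degree. So these elements lie in finitely many translates of the submonoid of degree $0$. Apply (2) and induction on $n(D)$.
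\end{proof}

For a torus $T$ with intersection form $\omega$, the quantum torus $\cT(T)$ has the $R$-basis $e_\lambda$, $\lambda\in H_1(T)$, with $e_\lambda e_\mu=A^{\omega(\lambda,\mu)}e_{\lambda+\mu}$.

\begin{theorem}[\cite{FG}]
The algebra $K(T)$ is the subalgebra of $\cT(T)$ spanned by $1$ and the elements $e_\lambda+e_{-\lambda}$. An essential simple closed curve $a$ corresponds to $e_a+e_{-a}$.
\end{theorem}

By the product formula, $\cT(T)$ is generated as a left or right $K(T)$-module by the $e_\lambda$ with $\lambda\in\{0,1\}^2$. The map $\Tr(e_\lambda)=e_\lambda+e_{-\lambda}$ gives an exact sequence of $K(T)$-bimodules
\begin{equation}\label{eq:trace}
\cT(T)\xrightarrow{\ \Tr\ }K(T)\longrightarrow R/2\longrightarrow0.
\end{equation}

Finally, let $T_N$ be the Chebyshev polynomial with $T_N(z+z^{-1})=z^N+z^{-N}$, and let $K_\zeta(M)$ be the skein module over $\C$ at $A=\zeta$.

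\begin{theorem}[\cite{BW,Le2}]\label{thm:cheb}
Let $\zeta$ be a root of unity, $N$ the order of $\zeta^4$, and $\epsilon=\zeta^{N^2}$. Threading all components by $T_N$ defines a linear map $K_\epsilon(M)\to K_\zeta(M)$. In $K_\zeta(M)$, a component threaded by $T_N^2$ can be passed through any other component.
\end{theorem}

\section{Finite generation at roots of unity}\label{sec:roots}

Groups act on simplicial trees without inversions, and an element is \emph{elliptic} if it fixes a vertex. We use three facts from \cite[I.6.5]{Se}. If $a$, $b$ and $ab$ are elliptic, then $a$ and $b$ fix a common vertex. A group fixes a vertex if the members of a finite generating set and their pairwise products are elliptic. A group of elliptic elements fixes a vertex or a unique end.

For a multicurve $\sigma\subset\partial M$, let $Q_\sigma$ be $\partial M$ minus a neighborhood of $\sigma$. Call $\sigma$ \emph{admissible} if it has the following property: whenever $\pi_1M$ acts on a tree and the group of each component of $Q_\sigma$ fixes a vertex, every closed curve in $\partial M$ is elliptic. We will prove Theorems \ref{thm:filling}(2) and \ref{thm:handles} for all admissible multicurves.

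\begin{lemma}\label{lem:adm}
A multicurve that is not bounding is admissible.
\end{lemma}

\begin{proof}
Take an action that violates the condition. By \cite[Proposition 2.3.1]{CS} there is a system of two-sided incompressible surfaces, none boundary parallel, which misses $Q_\sigma$ and whose complementary regions have groups fixing vertices. Since some curve in $\partial M$ is not elliptic, one of the surfaces has a boundary curve that is essential in $\partial M$. That surface shows that $\sigma$ is bounding.
\end{proof}

Keep the notation of Theorem \ref{thm:cheb}. For a framed knot $k\subset M$ put $\Theta_k(L)=T_N^2(k)\cup L$.

\begin{lemma}\label{lem:theta}
The $\Theta_k$ are well defined commuting operators on $K(M,\Z[\zeta])$, and $\Theta_k$ depends only on the free homotopy class of $k$. If knots $k_i$ lie in a handlebody $H\subset M$, then the $\Theta_{k_i}$ satisfy every integral polynomial identity satisfied by the functions $\tr^2(k_i)$ on $\mathrm{Hom}(\pi_1H,SL_2(\C))$.
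\end{lemma}

\begin{proof}
Each identity to be proved can be checked in a regular neighborhood of a graph. There the skein module is free, so we may work over $\C$. By Theorem \ref{thm:cheb} the operators are well defined and commute.

Since $K_{-1}(H)$ is the ring of characters of $\pi_1H$ \cite{Bu,PS}, an identity among the $\tr^2(k_i)$ is a linear relation in $K_{-1}(H)$ among links that are $2$-parallels. To move it to $K_\epsilon(H)$ we twist as in \cite{Si}. Embed $H$ in $S^3$ and put
$$\nu(L)=\mathrm{writhe}(L)+2\cdot\#\{\text{components of }L\}\in\Z/4,$$
which is independent of the orientation of $L$. In a Kauffman triple $\nu(L_0)=\nu(L_\times)+1$ and $\nu(L_\infty)=\nu(L_\times)-1$, and $\nu(L\sqcup\bigcirc)=\nu(L)+2$. As $\epsilon^4=1$, the map $L\mapsto(-\epsilon)^{\nu(L)}L$ is an isomorphism $K_{-1}(H)\to K_\epsilon(H)$. It fixes $2$-parallels. Thread the relation by $T_N$. Every link in $M$ can be isotoped off $H$, so we obtain the identity among the $\Theta_{k_i}$.

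Two knots that differ by a change of crossing or framing lie in a handlebody in which they are homotopic. This gives the homotopy invariance.
\end{proof}

\begin{proposition}\label{prop:roots}
Let $\sigma$ be admissible and let $M$ be skein-finite over $\cR$. If $c\in R$ is a product of cyclotomic polynomials, then $K(M,\cR)/cK(M,\cR)$ is finitely generated over $K(Q_\sigma,\cR)$.
\end{proposition}

\begin{proof}
Filtering the module, we may assume that $c$ is the minimal polynomial of a root of unity $\zeta$. Let $Z$ be the ring generated by the operators $\Theta_k$ on $K(M,\Z[\zeta])$. Choose finitely many generators for the group of each component of $Q_\sigma$. Let $Z_0\subset Z$ be generated by the operators of these generators and of their pairwise products within each group. These operators are multiplications by elements of $K(Q_\sigma)$.

Remove disks from $\partial M$ to get a surface $F$ as in Section \ref{sec:prelim}. The monoid $\cM$ is generated by finitely many connected curves $s_i$. By Lemma \ref{lem:lead}(2), $K(F)$ is spanned by ordered products of the $T_N^2(s_i)$ with finitely many multicurves. Hence $K(M,\cR)/c$ is finitely generated over $\cR[\Theta_{s_1},\Theta_{s_2},\dots]$. It suffices to show that $\Theta_s$ is integral over $Z_0$ for each curve $s\subset\partial M$.

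Suppose it is not. The values at $\Theta_s$ of monic polynomials over $Z_0$ form a multiplicative set not containing $0$, so $\Theta_s$ remains non-integral modulo some prime ideal of $Z$. Choose a handlebody $H\subset M$ whose group $\pi$ surjects onto $\pi_1M$. Let $C$ be the finitely generated ring generated over $\Z$ by the trace functions of $\pi$. It is integral over the subring generated by their squares, which maps onto $Z$ by Lemma \ref{lem:theta}. So our prime lifts to $C$. We obtain a function from $\pi$ to a finitely generated field that satisfies the $SL_2$ trace identities. In every characteristic, such a function is the trace of a representation $\rho:\pi\to SL_2(\Bbbk)$ over a finite extension $\Bbbk$ \cite[Lemma 1.9, Theorem 2.12]{Ch}.

The element $x=\tr^2\rho(s)$ is not integral over the image $Z_1$ of $Z_0$ in $\Bbbk$. So $1/x$ is a nonunit in the Noetherian domain $Z_1[1/x]$, and some discrete valuation of $\Bbbk$ is nonnegative on $Z_1$ and negative on $x$. Let $\pi$ act on the Bruhat--Tits tree. An element is elliptic exactly when its trace has nonnegative valuation. Thus lifts of $s$ are not elliptic, while lifts of the chosen generators of each component of $Q_\sigma$ fix a common vertex. The kernel of $\pi\to\pi_1M$ consists of elliptic elements, since their squared trace is $4$.

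If this kernel fixes a vertex, then $\pi_1M$ acts on its fixed subtree. Otherwise it fixes a unique end, which is then fixed by $\pi$. The signed translation length towards that end is a homomorphism $\pi\to\Z$ vanishing exactly on elliptic elements, and it gives an action of $\pi_1M$ on a line. Both actions contradict admissibility.
\end{proof}

\section{Annihilating polynomials}\label{sec:ann}

In this section $\partial M$ is a union of tori $\partial_1M,\dots,\partial_hM$. Fix a triangulation of $M$, with identifications of faces allowed, in which each boundary torus has one vertex and each boundary vertex lies on an interior edge. To get one, start from a triangulation whose boundary subdivides a one-vertex triangulation, attach a collar made of prisms, and cone the sides and interiors of the prisms.

Given weights $w_e$ on the edges, each tetrahedron has three \emph{opposite sums} $w_e+w_{e'}$, one for each pair of opposite edges. The next lemma is a form of the isotropy arguments of Hatcher \cite{Ha} and Neumann--Zagier \cite{NZ}.

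\begin{lemma}\label{lem:iso}
There is a finite family $\cW$ of isotropic subspaces of $H^1(\partial M;\Q)$ with the following property. Let $\KK$ be an ordered field and $\chi\in H^1(\partial M;\KK)$. Suppose there are weights $w_e\in\KK$, with $w_a=|\chi(a)|$ on boundary edges, such that each tetrahedron has two equal opposite sums. Then $\chi\in W\otimes\KK$ for some $W\in\cW$.
\end{lemma}

\begin{proof}
On each torus let $a,b,c$ be the positively oriented sides of one triangle, so that $a+b+c=0$ and $\omega(a,b)=1$. After a cyclic relabeling, $(w_a,w_b)=\pm(\chi(a),\chi(b))$ and $w_c=w_a+w_b$. Fix these labels and signs, and fix which two sums agree in each tetrahedron. Each of these finitely many choices defines a rational linear space of pairs $(w,\chi)$. Let $W$ be its projection to $H^1(\partial M;\Q)$.

To an oriented triangle with sides $e,e',e''$ assign the $2$-form $w_e\wedge w_{e'}+w_{e'}\wedge w_{e''}+w_{e''}\wedge w_e$. For a tetrahedron with opposite sums $x,y,z$, the forms of the four faces add up to $\pm(x\wedge y+y\wedge z+z\wedge x)$. This vanishes on our space, since two of $x,y,z$ agree. Sum over all tetrahedra. Interior faces cancel, and the two triangles of each torus contribute $-2\chi(a)\wedge\chi(b)$. So $W$ is isotropic.
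\end{proof}

For $I\subset\{1,\dots,h\}$ put
$$\cT_I=\bigotimes_{i\in I}\cT(\partial_iM)\otimes\bigotimes_{i\notin I}R/2,\qquad K_I=\cT_I\otimes_{K(\partial M)}K(M),$$
where $K(\partial_iM)$ maps to $R/2$ as in \eqref{eq:trace}. Thus $\cT_I$ is a quantum torus over $R$ or $R/2$.

\begin{proposition}\label{prop:ann}
Let $\KK$ be an ordered field. Let $\chi\in H^1(\partial M;\KK)$ vanish on the tori outside $I$ and lie in no $W\otimes\KK$ with $W\in\cW$. Then each $f\in K(M)$ satisfies $f=xf$ in $K_I$ for some linear combination $x\in\cT_I$ of monomials $e_\lambda$ with $\chi(\lambda)<0$.
\end{proposition}

\begin{proof}
Let $\cE$ be the set of interior edges. Every link can be isotoped into a neighborhood of the $1$-skeleton, so that it runs along each edge $e$ in some number $n_e$ of parallel strands. We consider links in such a position, and put
$$n(L)=(n_e)_{e\in\cE},\qquad \wt(L)=\sum_{a\subset\partial M}n_a|\chi(a)|.$$
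So a strand along $e$ contributes a fixed vector $p_e$ to $(n(L),\wt(L))\in\Z^\cE\times\KK$.

Suppose that $L$ has strands along two opposite edges of a tetrahedron, and pull them into the tetrahedron. The three ways of pairing its four vertices by edges form a Kauffman triple. Hence $L$ is a linear combination of the two links obtained by replacing these strands with strands along another pair of opposite edges. We call this a \emph{Ptolemy move}.

As $\chi\neq0$, some oriented boundary edge $a$ has $\chi(a)>0$. It suffices to treat $a\cdot f$ in place of $f$, because $e_{-a}(1-x)(e_a+e_{-a})$ is again $1$ plus monomials with $\chi<0$. So we may assume that $f$ is a combination of nonempty links. By finger moves we may make all their $n_e$, $e\in\cE$, as large as we like.

\smallskip\noindent\emph{Step 1: a polytope.}
We use the construction of Canny and Emiris \cite{CE}, in the way it is used for tropical Nullstellens\"atze \cite{GP,ABG}. For a tetrahedron $\Delta$ let $\Pi_\Delta\subset\KK^\cE\times\KK$ be the convex hull of its three points $p_e+p_{e'}$, with $e,e'$ opposite. Put
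$$\Pi=\big((\eta+[0,l]^\cE)\times\{0\}\big)+\sum_\Delta\Pi_\Delta,$$
where $l$ is an integer and $\eta\in(0,1)^\cE$ is rational. Let $\Omega$ be the finite set of integer points in the projection of $\Pi$ to $\KK^\cE$. Their coordinates are positive. Take $l$ so large that $n(L)\in\Omega$ for all links $L$ in $f$. The function $u(n)=\max\{s:(n,s)\in\Pi\}$ is concave and piecewise affine. Choose $\eta$ generic, so that each point of $\Omega$ is interior to a full-dimensional cell on which $u$ is affine.

For $n(L)\in\Omega$ put $c(L)=\wt(L)-u(n(L))$. Call $\chi(\lambda)+c(L)$ the \emph{height} of the term $e_\lambda L$.

\smallskip\noindent\emph{Step 2: there is a finite set $G$ of links with $n(g)\in\Omega$ such that every term is a combination of terms $e_\mu g$, $g\in G$, of no greater height.}
Fix $n(L)\in\Omega$. Near the interior vertices we resolve the link into finitely many crossingless matchings. Near a boundary torus the link is a tangle in $F\times[0,1]$, where $F$ is a neighborhood of the $1$-skeleton of the torus. Its endpoints are the ends of the interior strands, and we slide them near the vertex onto one interval of $\partial F$. Cut $F$ into hexagons and a bigon by arcs that include the cocores of the three edges. Apply Lemma \ref{lem:lead}(1) and (3), with $\deg$ the coordinate of $\alpha_0$. This writes $L$ as a combination of products $\gamma\cdot g$, where $g$ lies in a finite set, $n(g)=n(L)$, and $\gamma\subset\partial M$ is a multicurve with $\wt(\gamma)+\wt(g)\leq\wt(L)$. In $\cT_I$ the multicurve $\gamma$ is a combination of $e_\lambda$ with $\chi(\lambda)\leq\wt(\gamma)$.

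\smallskip\noindent\emph{Step 3: each $g\in G$ is a combination of terms of height less than $c(g)$.}
Let $n=n(g)$ and $y=(n,u(n))$. There is a unique linear form $w(n',s)=s+\sum_{e\in\cE}w_en'_e$ whose maximum on $\Pi$ is attained at $y$. Give each edge $e$ the weight $w(p_e)$. By Lemma \ref{lem:iso}, some tetrahedron $\Delta$ has three distinct opposite sums. Call its three points $p_1,p_2,p_3$, with $w(p_1)$ the largest. Write $\Pi=\Pi_\Delta+\Pi'$. Then $y=p_1+y'$, where $y'$ is interior to the facet of $\Pi'$ on which $w$ is maximal.

The points $y'+p_2$ and $y'+p_3$ belong to $\Pi$, and they lie strictly below the graph of $u$. Indeed, suppose $y'+p_i$ maximized on $\Pi$ a form $w'$ of the same shape as $w$. Then $y'$ would maximize $w'$ on $\Pi'$, which forces $w'=w$. Also $p_i$ would maximize $w'$ on $\Pi_\Delta$, which is false for $i\neq1$. Consequently the Ptolemy move that removes $p_1$ keeps $n$ in $\Omega$ and strictly lowers the height.

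It remains to supply the strands for this move. The $\cE$-coordinates of $y'$ are nonnegative, so $g$ has the required interior strands. If a strand is required along a boundary edge $a$ with $\chi(a)=0$, we push a finger along $a$. This is possible because every vertex is visited by the link, and it does not change the height. If $\chi(a)>0$, we use
$$L=e_{-a}(a\cdot L)-e_{-2a}L.$$
The first term has the same height as $L$ and one more strand along $a$. The second has smaller height. This proves Step 3.

\smallskip\noindent\emph{Step 4: elimination.}
By Steps 2 and 3, each $g\in G$ is a combination of terms $e_\lambda g'$ with $g'\in G$ and $\chi(\lambda)<c(g)-c(g')$. Draw an arrow from $g$ to $g'$ labeled $\lambda$ for each such term. The sum of the labels around any directed cycle has $\chi<0$. Let $\mathcal B$ be the $R$-algebra generated by the finitely many $e_\lambda$ coming from simple cycles, and let $\mathfrak b\subset\mathcal B$ be the ideal they generate.

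Substitute the relations into one another repeatedly. A long directed path decomposes into one of finitely many simple paths and many simple cycles. Hence there is a finitely generated $\mathcal B$-submodule $V\subset K_I$ with $f\in\mathfrak b^jV$ for all $j$. The ring $\bigoplus_j\mathfrak b^j$ is generated over $R$ by finitely many elements that commute up to powers of $A$, so it is Noetherian. The usual proof of the Artin--Rees lemma then gives $\mathcal Bf\cap\mathfrak b^jV\subset\mathfrak bf$ for large $j$. Thus $f\in\mathfrak bf$.
\end{proof}

Belletti and Detcherry \cite{BD} showed that every skein has a nonzero annihilating polynomial. We obtain the following quantum analogue of a theorem of Cooper and Long \cite{CL}. It says that the extra hypothesis in \cite[Section 5]{De} always holds.

\begin{theorem}\label{thm:corners}
If $\partial M$ is a torus, every $f\in K(M)$ is annihilated by a nonzero element $\sum c_\lambda e_\lambda\in K(\partial M)$ whose coefficients at the vertices of its Newton polygon all equal $1$.
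\end{theorem}

\begin{proof}
Order $\RR(\varepsilon)$ with $\varepsilon$ a positive infinitesimal. Every translation invariant total order on $H_1(\partial M)$ comes from an injective homomorphism $\chi$ to $\RR(\varepsilon)$. Such a $\chi$ is not a multiple of a rational class, so Proposition \ref{prop:ann} applies. The space of orders is compact. Hence there are finitely many $x_i$ with $f=x_if$ such that, for each order, all exponents of some $x_i$ are negative.

Choose a centrally symmetric lattice polygon with a side parallel to each exponent of each $x_i$. For a vertex $v$, the sign of each exponent is constant on the open normal cone at $v$. So the exponents of some $x_v$ among the $x_i$ lie in the tangent cone at $v$. After dilating the polygon, the exponents of $e_vx_v$ lie in the polygon and are not vertices. The element $\Tr(e_v(1-x_v))$ annihilates $f$ in $K(M)$. Sum these elements over one vertex from each opposite pair.
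\end{proof}

\section{A stability theorem under Dehn filling}\label{sec:filling}

We keep the notation of Section \ref{sec:ann} and extend all scalars to $\cR$. Let $r$ be a slope on $\partial_1M$, and let links $f_1,\dots,f_p$ generate $K(M,\cR)$ over $K(\partial M,\cR)$. Put
$$B=\cR[r]\otimes K(\partial_2M)\otimes\dots\otimes K(\partial_hM),\qquad\chi_0=\omega(r,\cdot)\in H^1(\partial M;\Z).$$
For a set $I$ containing $1$, let $\cT_0$, $\cT_{\leq0}$, $\cT_{<0}$ and $\cT_{>0}$ be the spans of the $e_\lambda\in\cT_I$ for which $\chi_0(\lambda)$ has the indicated sign.

\begin{lemma}\label{lem:band}
Suppose that for every $I$ containing $1$ and every $j$, we have in $K_I$
\begin{equation}\label{eq:two}
f_j\in\sum_i\cT_{<0}f_i\qquad\text{and}\qquad f_j\in\sum_i\cT_{>0}f_i.
\end{equation}
Then $K(M,\cR)$ is finitely generated over $B$, and $M[r]$ is skein-finite over $\cR$.
\end{lemma}

\begin{proof}
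As in \cite[Section 4]{De}, we multiply \eqref{eq:two} by monomials and find that $K_I$ is spanned by the $e_\lambda f_j$ with $|\chi_0(\lambda)|$ bounded. So $K_I$ is finitely generated over $\cT_0$, hence over $B$. If $1\notin I$, then $\cT_I$ is finitely generated over $B$, and so is $K_I$. Tensoring with \eqref{eq:trace}, one torus at a time, shows that $K(M,\cR)$ is finitely generated over $B$. It surjects onto $K(M[r],\cR)$, where $r$ acts by $-A^2-A^{-2}$.
\end{proof}

Fix $I$ containing $1$. Choose $s\in H_1(\partial_1M)$ with $\chi_0(s)=-1$, and put
$$m=e_r,\qquad t=e_s,\qquad V=\sum_j\cT_{\leq0}f_j\subset K_I.$$
Then $tm=A^2mt$ and $K_I=\bigcup_nt^{-n}V$. The first half of \eqref{eq:two} says that $V=tV$.

\begin{lemma}\label{lem:finite}
There is a commutative subalgebra $S\subset\cT_0$, finitely generated over $\cR$ and commuting with $m$ and $t$, over which $V/tV$ is finitely generated.
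\end{lemma}

\begin{proof}
Let $\Lambda$ be the sum of the $H_1(\partial_iM)$ for $i\in I\smallsetminus\{1\}$. Choose a Lagrangian subspace $U\subset\mathrm{Hom}(\Lambda,\Q)$ that meets every $W\in\cW$ trivially. Let $\Lambda'\subset\Lambda$ be its annihilator, and let $S$ be spanned by the $e_\lambda$ with $\lambda\in\Lambda'$.

Let $\chi'$ be a nonzero real linear form on $(\Z r\oplus\Lambda)/\Lambda'$, extended by zero on $s$ and on the tori outside $I$. We claim that $\chi_0+\varepsilon\chi'$ lies in no $W\otimes\RR(\varepsilon)$. Otherwise both $\chi_0$ and $\chi'$ lie in $W\otimes\RR$. Isotropy gives $\chi'(r)=0$, so $\chi'\in(U\cap W)\otimes\RR=0$. By Proposition \ref{prop:ann}, we therefore have $f_j=xf_j$ in $V/tV$ for some $x\in\cT_0$ all of whose exponents have $\chi'<0$.

We finish with an argument of Bieri and Strebel \cite{BS}. Put a Euclidean norm on $(\Z r\oplus\Lambda)/\Lambda'$. By compactness there are $\kappa>0$ and finitely many such relations so that, for each unit vector $v$, one of them has all its exponents in $\{\langle v,\cdot\rangle\leq-\kappa\}$. For $\lambda$ of large norm, multiply by $e_\lambda$ the relation for $v=\lambda/|\lambda|$. This expresses $e_\lambda f_j$ through terms $e_\mu f_j$ with $|\mu|<|\lambda|$. So $V/tV$ is finitely generated over $S$.
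\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filling}]
(1) Distinct slopes on $\partial_1M$ have nonzero intersection number, so each $W\in\cW$ contains $\chi_0$ for at most one $r$. For all other slopes, Proposition \ref{prop:ann} applied to $\pm\chi_0$ gives \eqref{eq:two}.

(2) Let $r$ be admissible and let $\cR$ be finitely generated. We show that $V=tV$; the other half of \eqref{eq:two} follows by reversing the orientation of $r$.

Let $c$ be a product of cyclotomic polynomials. By Proposition \ref{prop:roots}, $K(M,\cR)/c$ is finitely generated over $B$. As $\cT_I$ is a finitely generated right $K(\partial M,\cR)$-module, $K_I/c$ is finitely generated over $\cT_0$. So $K_I=t^{-n}V+cK_I$ for some $n$, and multiplying by $t^{n+1}$ gives $K_I=tV+cK_I$. Applying this to the $f_j$, we find an integer $n(c)\geq0$ such that $V\subset tV+ct^{-n(c)}V$. By iteration,
\begin{equation}\label{eq:mod}
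t^{n(c)}V\subset t^nV+cV\qquad\text{for all }n.
\end{equation}

Suppose that $V\neq tV$. Choose a maximal ideal $\fm\subset S$ in the support of $V/tV$. The ring $S$ is finitely generated, so $S/\fm$ is finite and the completion $\hat S$ is compact. Put
$$V_n=\hat S\otimes_SV/t^nV,\qquad\hat V=\varprojlim V_n.$$
By Lemma \ref{lem:finite} each $V_n$ is finitely generated over $\hat S$, and $V_1\neq0$. Some $c=A^a-1$ with $a\geq1$ lies in $\fm$. By \eqref{eq:mod} and Nakayama's lemma, one finite subset of $V$ generates all the $V_n$. By compactness it generates $\hat V$. Since $t$ is injective on $V$ and $\hat S$ is flat over $S$, the maps $t:V_n\to V_{n+1}$ are injective. So $t$ is injective on $\hat V$.

Let $\mathfrak p$ be a minimal prime of the support of $\hat V$. The module $\hat V_{\mathfrak p}$ has finite length, so $t$ is bijective on it. Thus $t$ and $m$ are automorphisms of the vector space $\hat V_{\mathfrak p}/\mathfrak p\hat V_{\mathfrak p}$, whose dimension $b$ is finite and positive. Taking determinants in $tm=A^2mt$ gives $A^{2b}-1\in\mathfrak p$. This holds for each of the finitely many such $\mathfrak p$. Hence a product $c$ of cyclotomic polynomials annihilates $\hat V$, and therefore all its quotients $V_n$. For $n=n(c)$, \eqref{eq:mod} now gives $t^nV_{n+1}=0$. But $t^nV_{n+1}\cong V_1\neq0$, a contradiction.
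\end{proof}

\section{A stability theorem under handle attachment}\label{sec:handles}

Now $\partial M$ is arbitrary and $\sigma$ is admissible. Let $F$ be $\partial M$ minus small disks, one centered on each component of $\sigma$ and enough others away from $\sigma$. Extend the arcs $\sigma\cap F$ to a family cutting $F$ into hexagons. For $n\in\cM$, let $\deg n$ be the sum of the coordinates on the arcs $\sigma\cap F$. Multicurves of degree $0$ span the image of $K(Q_\sigma)$ in $K(\partial M)$.

Let $\cR=R[1/d]$, and let $f_1,\dots,f_p$ generate $N=K(M,\cR)$ over $K(\partial M,\cR)$. Let $N_l$ be the span of the $\gamma_nf_j$ with $\deg n\leq l$. By Lemma \ref{lem:lead}, it is a finitely generated $K(Q_\sigma,\cR)$-module.

\begin{lemma}\label{lem:index}
There are an integer $l$ and an ideal $\mathfrak a\subset\cR$ of finite index such that every element of $N/N_l$ is annihilated by a power of $\mathfrak a$.
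\end{lemma}

\begin{proof}
Well-order the pairs $\alpha=(n,j)$ first by $\deg n$, then lexicographically by $n$, then by $j$. Let $N_{<\alpha}$ and $N_{\leq\alpha}$ be the spans of the corresponding elements $\gamma_nf_j$, and write $N_{\leq\alpha}/N_{<\alpha}=\cR/J_\alpha$. By Lemma \ref{lem:lead}(2), $J_{n,j}\subset J_{n+n',j}$ for $n'\in\cM$. So $\bigoplus_nJ_{n,j}$ is a homogeneous ideal of the Noetherian ring $\cR[\cM]$. Each $J_{n,j}$ is generated by some of the coefficients of a fixed finite set of homogeneous generators. Hence only finitely many distinct ideals $J_\alpha$ occur. Call such an ideal \emph{recurrent} if it occurs in arbitrarily large degree.

Let $\fm$ be a maximal ideal of $\cR$ that is not an associated prime of any $\cR/J_\alpha$. This excludes finitely many maximal ideals. We claim that $\fm$ contains no recurrent ideal.

The field $\cR/\fm$ is finite. If it has characteristic $q$ and $A$ has order $a$ in it, then $\fm$ contains all the cyclotomic polynomials $\Phi_{aq^i}(A)$. A nonmaximal prime of $\cR$ is principal, so it contains at most one cyclotomic polynomial. Hence some cyclotomic polynomial $c\in\fm$ is a nonzerodivisor on all the modules $(\cR/J_\alpha)_\fm$. It is then a nonzerodivisor on $(N/N_{\leq\alpha})_\fm$, which is filtered by these modules. So the sequence
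$$0\to\cR/J_\alpha\to N/N_{<\alpha}\to N/N_{\leq\alpha}\to0$$
stays exact when we localize at $\fm$ and reduce modulo $c$. By Proposition \ref{prop:roots} we have $N=N_{l'}+cN$ for some $l'$. For $\alpha$ of degree greater than $l'$, the middle term therefore becomes zero. Thus $J_\alpha\not\subset\fm$, which proves the claim.

Let $\mathfrak a$ be the intersection of the recurrent ideals. The finitely generated ring $\cR/\mathfrak a$ has finitely many maximal ideals, so it is finite. Choose $l$ so that only recurrent ideals occur in degrees greater than $l$. Then $\mathfrak aN_{\leq\alpha}\subset N_{<\alpha}$ in those degrees, and the lemma follows by induction on $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:handles}]
(1) Choose a positive multiple $d'$ of $d$ in $\mathfrak a$. Then $N[1/d']=N_l[1/d']$ is finitely generated over $K(Q_\sigma,R[1/d'])$. This module surjects onto the skein module of $M[\sigma]$. Each component of $Q_\sigma$ lies in $\partial M[\sigma]$, or in a capped sphere, where its curves act by scalars. This proves (1).

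(2) Here $N=K(M)$ is generated by the empty link, so we may take $d=1$. We first show that $N$ is torsion-free over $R[\sigma]$. It is free over $R$, and $N/(A+1)$ embeds in the ring $K_{-1}(M)$ of characters of a free group of rank $g$. That ring is a domain of dimension $3g-3$. By Proposition \ref{prop:roots} it is finite over the subring generated by the $3g-3$ curves of $\sigma$, so these are algebraically independent. Given $af=0$ with $a\in R[\sigma]$ and $f\in N$ nonzero, divide both by the largest possible powers of $A+1$ and reduce modulo $A+1$. This is a contradiction.

A prime $\mathfrak p$ of height one in $R[\sigma]$ cannot contain the finite index ideal $\mathfrak a$ of $R$. By Lemma \ref{lem:index}, $N_{\mathfrak p}=(N_l)_{\mathfrak p}$ for all such $\mathfrak p$. So $N$ is contained in $\bigcap_{\mathfrak p}(N_l)_{\mathfrak p}$. As $R[\sigma]$ is a normal Noetherian domain, this intersection is the double dual of $N_l$, which is finitely generated. Hence so is $N$. In $M[\sigma']$, each curve of $\sigma$ acts by a scalar or lies on the boundary.
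\end{proof}

To apply Theorem \ref{thm:handles} we need admissible pants decompositions. The pattern of twists in Theorem \ref{thm:generic} is close to the one Agol \cite{Ag} used to construct small manifolds of large genus.

\begin{lemma}\label{lem:fan}
Let $y_1,\dots,y_j$ act on a tree. Suppose that $y_1,\dots,y_{j-1}$ fix a common vertex and that $c_i=y_iy_{i+1}\cdots y_j$ is elliptic for all $i\leq j$. Then $y_1,\dots,y_j$ fix a common vertex.
\end{lemma}

\begin{proof}
Suppose not. Let $v$ be the vertex fixed by $y_1,\dots,y_{j-1}$ that is nearest to $\Fix(y_j)$. Let $e$ be the first edge from $v$ towards $\Fix(y_j)$, and let $U$ be the half-tree beyond $e$. Then $\Fix(c_j)\subset U$.

Assume that $\Fix(c_{i+1})\subset U$. Since $y_i$, $c_{i+1}$ and their product $c_i$ are elliptic, they fix a common vertex, which lies in $U$. So $y_i$ fixes $e$. Moreover $c_i$ does not fix $v$, since $y_i$ does and $c_{i+1}$ does not. Hence $\Fix(c_i)\subset U$. By descending induction, $y_1,\dots,y_{j-1}$ all fix $e$. This contradicts the choice of $v$.
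\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Put $\psi=\tau_1^{n_1}\cdots\tau_k^{n_k}$. Push the $k$ twisting curves to distinct levels of a collar of $\partial H$, with the first one deepest, and call the resulting link $L$. Let $m_a,l_a$ be the meridian and the level longitude of its $a$-th component. With suitable signs, surgery along the slopes $m_a+n_al_a$ turns $(H,P)$ into $(H,\psi P)$. The $a$-th core is isotopic to the image of the $a$-th curve under $\tau_1^{n_1}\cdots\tau_{a-1}^{n_{a-1}}$.

Let $\pi_1H$ act on a tree so that the group of each pair of pants of $\psi P$ fixes a vertex. We first find $\delta$ such that $\delta(n)\neq0$ forces all cores to be elliptic.

Let $Y$ be the exterior of $L$ in $H[P]$, and let $\Gamma\subset Y$ be the spine of the attached handlebody dual to $P$. Triangulate $Y$ as in Section \ref{sec:ann}, with $\Gamma$ in the $1$-skeleton. None of this depends on $n$. The group $\pi=\pi_1(Y\smallsetminus\Gamma)$ acts on the tree through the surgery. On the $a$-th boundary torus it acts through the cyclic group generated by the core. Let $\chi_a$ be the signed translation length on this torus. It vanishes on $m_a+n_al_a$, and it is zero exactly when the core is elliptic.

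The universal cover of $Y\smallsetminus\Gamma$ completes to a triangulated space with an action of $\pi$ and quotient $Y$. Each vertex stabilizer lies in a conjugate of the group of a pair of pants. So we can map the vertices equivariantly to the tree. We send each boundary vertex to the axis of its peripheral group, or to a fixed vertex if that group has one. Let $w_e$ be the distance between the images of the ends of a lift of $e$. On boundary edges $w_e=|\chi(e)|$, where $\chi=(\chi_1,\dots,\chi_k)$. By the four-point condition in a tree, each tetrahedron has two equal opposite sums. Lemma \ref{lem:iso}, applied to $Y$, gives $\chi\in W$ for some $W\in\cW$.

Suppose that $I=\{a:\chi_a\neq0\}$ is nonempty. The classes in $W$ that vanish on the tori outside $I$ form an isotropic subspace $W_I$ of dimension at most $|I|$. The $|I|$ rational functions $-\chi(m_a)/\chi(l_a)$, $a\in I$, on the projective space of $W_I$ therefore satisfy a nonzero polynomial relation. Their values at our $\chi$ are the $n_a$. Let $\delta$ be the product of these relations over the finitely many pairs $(W,I)$ that occur.

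Now let $\delta(n)\neq0$, so that all cores are elliptic. Let $x_1,\dots,x_g$ be the standard generators of $\pi_1D$, with $\beta_{ij}=x_i\cdots x_j$. For fixed $j$ the curves $\beta_{ij}$ are disjoint. So the corresponding cores are the $\varphi(\beta_{ij})$, where $\varphi$ is the part of $\psi$ made of twists with second index less than $j$. The map $\varphi$ preserves $\langle x_1,\dots,x_{j-1}\rangle$ and fixes $x_j$. By Lemma \ref{lem:fan} with $y_i=\varphi(x_i)$, and induction on $j$, the group $\pi_1H$ fixes a vertex. Hence $\psi P$ is admissible, and Theorem \ref{thm:handles}(2) shows that $K(H[\psi P])$ is finitely generated.

For the last assertion let $g\geq3$, and let $P$ consist of meridians of $H$. Given $q\geq2$, choose all $n_a$ divisible by $q$ with $\delta(n)\neq0$, and put $M=H[\psi P]$. Then $H_1(M;\Z/q)=(\Z/q)^g$, so $M$ has Heegaard genus $g$. We have just shown that every action of $\pi_1M$ on a tree fixes a vertex. So $M$ is irreducible and non-Haken, and $H_1(M)$ is finite. Irreducible non-Haken Seifert manifolds have genus at most two, so $M$ is hyperbolic by geometrization. Letting $q$ grow gives infinitely many manifolds.
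\end{proof}

\section{Comments and possible extensions}\label{sec:comments}

\noindent 1) For manifolds without closed essential surfaces, Theorem \ref{thm:filling} reaches every slope that Conjecture \ref{conj} concerns.

\begin{corollary}\label{cor:small}
Let $M$ be irreducible, with boundary one incompressible torus. Suppose that $M$ contains no closed essential surface and is skein-finite over $R$. Then Conjecture \ref{conj} holds for every Dehn filling of $M$.
\end{corollary}

\begin{proof}
The hypothesis gives $b_1(M)=1$. By \cite[Theorem 2.0.3]{CGLS}, filling such an $M$ along a boundary slope gives a Haken manifold, a connected sum of two lens spaces, or $S^1\times S^2$. Theorem \ref{thm:filling}(2) applies to all other slopes.
\end{proof}

Exteriors of two-bridge knots and links are skein-finite over $R$ \cite{Le1,LT}, \cite[Section 3]{De}. By \cite{HT}, the corollary applies to all two-bridge knots. For two-bridge links we can apply Theorem \ref{thm:filling} to the two cusps in turn.

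\medskip\noindent 2) Bounding slopes cannot be allowed in Theorem \ref{thm:filling}. Zero surgery on a knot in $S^3$ has infinitely many characters, so its skein module is not finitely generated over $R$.

\medskip\noindent 3) Finite generation over $\Q[A^{\pm1}]$ is enough for \cite[Theorem 1.1]{DKS1}. So for the closed manifolds produced by Theorems \ref{thm:generic} and \ref{thm:handles} and by Corollary \ref{cor:small}, the dimension of $K(M,\Q(A))$ lies between the number of $SL_2(\C)$-characters and the length of the character scheme.

\medskip\noindent 4) We do not know whether $d'=d$ is always possible in Theorem \ref{thm:handles}(1). The obstruction is the ideal $\mathfrak a$ of Lemma \ref{lem:index}.

\medskip\noindent 5) Conjecture \ref{conj} remains open. By Theorem \ref{thm:handles}(2), it would follow if every closed irreducible non-Haken manifold had the form $H[P]$ with $P$ admissible. The twists in Theorem \ref{thm:generic} achieve admissibility, but they change the manifold. For a fixed manifold, the difficulty is that an essential surface in $H$ with boundary on $P$ may become compressible in $H[P]$.

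\end{document}
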